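\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\cT}{{\cal T}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cD}{{\cal D}}
\newcommand{\RK}{R_{\rm K}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Phonon collisions and the exact Kapitza boundary resistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paradox-free Kapitza resistance of Maassen van den Brink and Dekker refers to two collisionless strings, and the formulas in use for real solids assume a form for the phonon distribution at the interface. We remove this assumption. From the linearized Peierls--Boltzmann equation we derive a closed formula for the resistance, valid in any dimension, for a general collision operator and an arbitrary reciprocal interface. An elementary expression is proved to approximate it uniformly over all interfaces, to within 17\% for three-dimensional solids with a single mean free path. The resistance vanishes, or diverges, precisely when a mean-square mismatch of mean free paths does. For relaxation rates $\propto\omega^2$ it grows as the square root of the sample thickness. Two multichannel Landauer formulas are shown to be optimal bounds.
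\end{abstract}
\maketitle

\section{Introduction}

Heat that crosses from one material into another produces a jump in temperature. The ratio of this jump to the heat flux is the Kapitza resistance $\RK$~\cite{kapitza}. Little's calculation~\cite{little} of $\RK$ from the phonon transmission probability $\cT$ has the well-known defect of assigning a resistance to an imaginary plane inside a single crystal. For two harmonic strings, Maassen van den Brink and Dekker~\cite{MD} cured the defect by reading off the temperatures in the current-carrying state. With $k_{\rm B}=1$ and $\cR=1-\cT$, they obtained
\begin{equation}
\RK=\frac{6\hbar}{\pi T}\,\frac{\cR}{\cT}\;,\label{MD}
\end{equation}
and they argued that weak thermalization would leave their reasoning intact.

For real solids the standard remedy goes back to Simons~\cite{simons}. One takes the incident phonons to have their bulk nonequilibrium distribution, or redefines the temperatures to similar effect~\cite{chen,landry,shi}. Meilakhs and Semak~\cite{meilakhs} added the boundary layers, for a diffuse interface and a constant relaxation time. Recent nonlocal theories~\cite{zeng,lapas} contain such layers too, and evaluate them for model kernels or in the relaxation-time approximation. For electrons with isotropic scattering, a specular barrier has been reduced to an integral equation, which was solved analytically for very weak and very strong reflection~\cite{LL,lambert}. General half-space problems are known to be well posed and can be solved numerically~\cite{li}.

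To our knowledge, three things are still missing. {\em First}, there is no formula for $\RK$ that holds for a general collision operator and a general interface. {\em Second}, the errors of the approximate formulas have not been bounded. {\em Third}, no criterion tells whether $\RK$ exists at all when the mean free path diverges at low frequency, as it does in a pure crystal.

Here we settle these three points within linearized kinetic theory. We use two classical tools: the even-parity variational principle of transport theory~\cite{vladimirov}, and the geometric mean of positive forms~\cite{PW}, whose role as the input admittance of a ladder network is also known~\cite{AMT}. Section~\ref{model} defines the problem and states the results. The closed formula is derived in Sec.~\ref{var}, and the estimates and their consequences in Sec.~\ref{est}. Section~\ref{electrons} treats the corresponding electron problem, and Sec.~\ref{remarks} contains some final comments. The more technical steps are collected in the Appendix.

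\section{Kinetic description of the steady state}
\label{model}

Consider two crystals $i={\rm l,r}$ of thicknesses $\ell_i$, joined along a plane. On either side, $y$ denotes the distance from this plane. We write the occupation of a mode $k$ (branch index included) as $n_0+h\,\partial_Tn_0$, so that $h$ is the deviation of the mode's temperature. The steady state obeys $v\,\partial_xh=-Lh$, with $x$ the normal coordinate and $v\neq0$ the normal group velocity. The collision operator $L$ commutes with $k\to-k$. It is symmetric with respect to the heat capacity measure $dm=\hbar\omega\,\partial_Tn_0\,d^dk/(2\pi)^d$. We assume that
\begin{equation}
c_-\min_\theta\int\nu\,(h-\theta)^2dm\;\le\;\int h\,Lh\,dm\;\le\;c_+\min_\theta\int\nu\,(h-\theta)^2dm\;,\label{hyp}
\end{equation}
where $\theta$ runs over constants, $0<c_-\le c_+<\infty$, and $\nu(k)=\nu(-k)>0$ is some rate with $\int(\nu+v^2/\nu)\,dm<\infty$.

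The case $c_\pm=1$ is the energy-conserving relaxation-time model. More generally, (\ref{hyp}) holds whenever energy is the only collision invariant and $L=\nu^{1/2}(1-{\cal K})\nu^{1/2}\ge0$ with ${\cal K}$ compact. In particular it covers every such $L$ on a finite set of modes. The rate $\nu$ may tend to zero with $\omega$: no spectral gap is assumed.

Label each pair $\pm k$ by the member that moves toward the interface, and give these modes the flux measure $d\mu=|v|\,dm$. Put $\Lambda=|v|/\nu$ and $G_i=\int_id\mu$. Brackets $\av\cdot$ denote the average over $\mu/G_i$ on one side, so that $\av\Lambda$ and $\av{1/\Lambda}$ are finite. The scalar product in $H=L^2(\mu)$ is $(\cdot,\cdot)$, and $F[p]=(p,Fp)$ is the quadratic form of an operator $F$. Functions in $H$ have a component on each side; where one crystal is being discussed, only that component is meant.

Let $f$ be the value of $h$ in the incoming mode and $g$ its value in the reversed mode. In terms of $u=(f+g)/2$ and $w=(f-g)/2$, the kinetic equation reads
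\begin{equation}
w=M\,\partial_yu\;,\qquad\partial_yw=Eu\;.\label{tele}
\end{equation}
Here $E$ and $M^{-1}$ are $|v|^{-1}L$ acting on even and on odd functions, respectively. By (\ref{hyp}),
\begin{equation}
c_-\le\frac{E[p]}{\min_\theta\int(p-\theta)^2\Lambda^{-1}d\mu}\le c_+\;,\qquad
\frac1{c_+}\le\frac{M[p]}{\int\Lambda p^2d\mu}\le\frac1{c_-}\;.\label{comp}
\end{equation}
The heat flux toward the interface is $j=2(1,w)$. The function $\lambda=M1$ is the transport mean free path along the normal, and $\kappa=2(1,\lambda)$ is the conductivity. Equation (\ref{tele}) has the bulk solution $u={\rm const}+jy/\kappa$, $w=j\phi$, where
\begin{equation}
\phi=\lambda/\kappa\;,\qquad(1,\phi)=\tfrac12\;,\qquad\int\phi^2\Lambda^{-1}d\mu<\infty\;.
\end{equation}
We shall need the two-sided functions $\chi=(\phi_{\rm l},-\phi_{\rm r})$ and $\sigma=(\frac12,-\frac12)$, which satisfy $(\chi,1)=0$ and $(\chi,\sigma)=\frac12$. The orthogonal projection onto functions that are constant on each side is called $P$.

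The interface is described by a positive measure $s(dk,dk')$, the flux that arrives in mode $k'$ and leaves in the reverse of mode $k$. Reciprocity makes $s$ symmetric, and energy conservation makes its marginals equal to $\mu$. Thus
\begin{equation}
g(0)=Sf(0)\;,\qquad(p,Sp')=\iint p(k)\,p'(k')\,s(dk,dk')\;,
\end{equation}
with $S$ self-adjoint, $\|S\|\le1$, and $S1=1$. The scattering may be specular or diffuse, and it may change the branch and the frequency. If $\cT(k)=1-\cR(k)$ is the total transmission probability of mode $k$, Little's conductance is
\begin{equation}
K_0=\int_{\rm l}\cT\,d\mu=(\sigma,(1-S)\sigma)\;.
\end{equation}
We take $K_0>0$.

At the outer faces we impose $u(\ell_i)=T_i$. The bulk solution fits this condition exactly, so the contacts add no resistance of their own. If $J$ is the resulting heat flux, the jump between the extrapolated bulk temperature profiles defines
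\begin{equation}
X(\ell_{\rm l},\ell_{\rm r})=\frac{T_{\rm l}-T_{\rm r}}{J}-\frac{\ell_{\rm l}}{\kappa_{\rm l}}-\frac{\ell_{\rm r}}{\kappa_{\rm r}}\;,\qquad\RK=\lim_{\ell_i\to\infty}X\;.\label{def}
\end{equation}

We shall prove that this limit always exists in $[0,\infty]$. Whenever $\chi\in H$, it equals
\begin{equation}
\RK=\bigl(\chi,\,(1+S)(1-AS)^{-1}(1+A)\,\chi\bigr)\;,\qquad A=\frac{1-W}{1+W}\;,\label{main}
\end{equation}
where on each side $W$ is the geometric mean of $M$ and $E$. For finitely many modes,
\begin{equation}
W=M^{1/2}\bigl(M^{-1/2}EM^{-1/2}\bigr)^{1/2}M^{1/2}\;;\label{gm}
\end{equation}
the general definition is (\ref{W}) below. For every $\chi$, in $H$ or not, we shall moreover prove that
\begin{equation}
\frac{R_0}{\rho}\;\le\;\RK\;\le\;\rho\,(1+\eta)\,R_0\;,\qquad R_0=\frac{\bar\cR^2}{K_0}+Q\;,\label{two}
\end{equation}
with
\begin{equation}
\bar\cR=\sum_i\int_i\cR\,\phi\,d\mu\;,\qquad Q=\frac12\iint\bigl[\chi(k)+\chi(k')\bigr]^2s(dk,dk')\;.\label{Q}
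\end{equation}
The constants in (\ref{two}) do not depend on the interface. They are the larger of the two crystals' values of $\rho=(c_+/c_-)^{1/2}$ and of
\begin{equation}
\eta=\av\Lambda\Bigl\langle\frac1\Lambda\Bigr\rangle-\Bigl\langle\frac1\Lambda\Bigr\rangle\Bigl\langle\frac{\Lambda\Lambda'}{\Lambda+\Lambda'}\Bigr\rangle-\av\Lambda\Bigl\langle\frac1{\Lambda+\Lambda'}\Bigr\rangle\;,\label{eta}
\end{equation}
where $\Lambda$ and $\Lambda'$ are averaged independently. In this notation, the formula of Refs.~\onlinecite{simons,landry} is $\bar\cR/K_0$.

\section{The resistance in the variational formalism}
\label{var}

\subsection{The variational formula}

The interface condition is equivalent to
\begin{equation}
w(0)=Yu(0)\;,\qquad Y=\frac{1-S}{1+S}\;\ge\;\frac{1-S}2\;.
\end{equation}
We regard $Y$ as a closed non-negative form, equal to $+\infty$ outside the range of $(1+S)^{1/2}$. An eigenvalue $S=-1$ then acts as a constraint; for a transparent interface, this constraint is the continuity of $u$.

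The interface condition and (\ref{tele}) are the Euler--Lagrange equations of
\begin{equation}
D[u]=2Y[u(0)]+2\sum_i\int_0^{\ell_i}\bigl(M[\partial_yu]+E[u]\bigr)dy
\end{equation}
at fixed $u(\ell_i)=T_i$. As usual, we understand the kinetic problem in this weak sense. The Appendix specifies the admissible $u$ and shows that there is a unique minimizer. Integration by parts gives $\min D=J\,(T_{\rm l}-T_{\rm r})$, so that, with the $T_i$ now left free,
\begin{equation}
\frac{T_{\rm l}-T_{\rm r}}J=\max_u\bigl\{2\,[u(\ell_{\rm l})-u(\ell_{\rm r})]-D[u]\bigr\}\;.\label{Rtot}
\end{equation}

We take out the bulk gradients by writing $u=\psi\pm y/\kappa_i$, with the upper sign on the left. Then $E[u]=E[\psi]$. Since $M1=\kappa\phi$, we also have
\begin{equation}
2\int_0^{\ell}M[\partial_yu]\,dy=2\int_0^{\ell}M[\partial_y\psi]\,dy\pm2\psi(\ell)\mp4(\phi,\psi(0))+\frac\ell\kappa\;.
\end{equation}
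In (\ref{Rtot}) the terms linear in $\psi(\ell_i)$ cancel, and the bulk resistances $\ell_i/\kappa_i$ split off. Setting $p=\psi(0)$ and $\theta_i=\psi(\ell_i)$, we are left with
\begin{equation}
X=\sup_{p\in\cD,\ \theta_i}\Bigl\{4(\chi,p)-2Y[p]-2\sum_iW_{\ell_i}[p_i-\theta_i]\Bigr\}\;,\label{X}
\end{equation}
where
\begin{equation}
W_\ell[p]=\inf\Bigl\{\int_0^\ell\bigl(M[\partial_y\psi]+E[\psi]\bigr)dy\;:\;\psi(0)=p\,,\ \psi(\ell)=0\Bigr\}\;.
\end{equation}
The set $\cD$ of possible interface values consists of all $p$ for which $Y[p]$ and $\int(1+\Lambda)p^2d\mu$ are finite. The Schwarz inequality shows that $(\chi,p)$ is defined on $\cD$ even if $\chi\notin H$.

Because $S$ preserves boundedness, $\cD$ contains $(1+S)f$ for every bounded $f$. These functions are dense in the form domain of $Y$. Indeed, the scalar product of that domain is $Y+1=2(1+S)^{-1}$, and a $p$ orthogonal to all of them has $(p,f)=0$ for all bounded $f$.

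\subsection{The boundary layer}

To compute $W_\ell$, we expand in a sine series with $q_n=n\pi/\ell$. The end values of $\psi$ then fix the cosine series of its derivative:
\begin{equation}
\psi=\frac2\ell\sum_{n\ge1}\frac{z_n}{q_n}\sin q_ny\;,\qquad
\partial_y\psi=-\frac p\ell-\frac2\ell\sum_{n\ge1}(p-z_n)\cos q_ny\;.\label{sine}
\end{equation}
By Parseval's identity, the $z_n$ decouple and can be optimized one at a time. Hence
\begin{equation}
W_\ell[p]=\frac{M[p]}\ell+\frac2\ell\sum_{n\ge1}m_{q_n}[p]\;,\qquad m_q[p]=\inf_z\Bigl\{M[p-z]+\frac{E[z]}{q^2}\Bigr\}\;.\label{Wl}
\end{equation}
Now define
\begin{equation}
W[p]=\frac2\pi\int_0^\infty m_q[p]\,dq\;.\label{W}
\end{equation}
This is the integral representation of the geometric mean~\cite{PW}. For matrices, one transforms $M$ to unity and diagonalizes $E$. An eigenvalue $e$ then contributes $\frac2\pi\int_0^\infty e\,(q^2+e)^{-1}dq=\sqrt e$, which gives (\ref{gm}).

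The function $m_q[p]$ decreases with $q$ and is at most $M[p]$. Comparison of the sum with the integral therefore gives $|W_\ell[p]-W[p]|\le M[p]/\ell$. Also, $W_\ell$ decreases with $\ell$, because a trial function can be continued by zero. Altogether,
\begin{equation}
\max\{W[p],\,M[p]/\ell\}\;\le\;W_\ell[p]\;\le\;W[p]+M[p]/\ell\;.\label{sandwich}
\end{equation}
Adding a constant to $p$ leaves $m_q$, and hence $W$, unchanged. It follows that $X$ increases with the $\ell_i$, and that its limit is
\begin{equation}
\RK=\sup_{p\in\cD}\bigl\{4(\chi,p)-2Y[p]-2W[p]\bigr\}\;.\label{RK}
\end{equation}

Next we show that $W$ is comparable to $1-P$, although $M$ and $E$ may both be unbounded. We begin with the relaxation-time model, in which $z$ can be optimized mode by mode:
\begin{equation}
m_q[p]=\min_\theta\int a_q\,(p-\theta)^2d\mu\;,\qquad a_q=\frac\Lambda{1+q^2\Lambda^2}\;,\qquad\frac2\pi\int_0^\infty a_q\,dq=1\;.
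\end{equation}
We may assume $\av p=0$. The choice $\theta=0$ gives $W[p]\le\|p\|^2$.

For the opposite bound, introduce $b_q=a_qp-\av{a_qp}$, which has zero mean. For all real $\theta$ and $t$ one has $a_q(p-\theta)^2\ge2tb_q(p-\theta)-t^2b_q^2/a_q$. Integration over the modes yields
\begin{equation}
m_q[p]\ge(2t-t^2)\int a_qp^2d\mu-t^2G\,\av{a_qp}^2\av{1/a_q}\;.\label{dual}
\end{equation}
Here $\av{1/a_q}=\av{1/\Lambda}+q^2\av\Lambda$. Since $\av p=0$, we also have $G\av{a_qp}^2\le\|p\|^2\bigl(\av{a_q^2}-\av{a_q}^2\bigr)$. The integrals over $q$ are elementary:
\begin{equation}
\frac2\pi\int_0^\infty a_qa_q'\,dq=\frac{\Lambda\Lambda'}{\Lambda+\Lambda'}\;,\qquad\frac2\pi\int_0^\infty q^2a_qa_q'\,dq=\frac1{\Lambda+\Lambda'}\;,
\end{equation}
where $a_q'$ is $a_q$ evaluated at $\Lambda'$. They turn (\ref{dual}) into $W[p]\ge[2t-t^2(1+\eta)]\,\|p\|^2$, with $\eta\ge0$ given by (\ref{eta}). We choose $t=1/(1+\eta)$.

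For a general collision operator, note that (\ref{W}) is monotone in both $M$ and $E$. A rescaling of $q$ shows further that
\begin{equation}
(M,E)\to(t_1M,\,t_2E)\quad\text{implies}\quad W\to\sqrt{t_1t_2}\;W\;.\label{scale}
\end{equation}
By (\ref{comp}), $W$ therefore lies within a factor $\rho$ of its relaxation-time value, and
\begin{equation}
\frac{1-P}{\rho\,(1+\eta)}\;\le\;W\;\le\;\rho\,(1-P)\;.\label{Wb}
\end{equation}

\subsection{The closed formula}

Let $\chi\in H$. Since $W$ is bounded, the supremum in (\ref{RK}) may be taken over the whole form domain of $Y$. It equals $2(\chi,p)$ as soon as $p$ solves $(Y+W)p=\chi$ weakly. With $p=(1+S)f$, this equation becomes
\begin{equation}
(1+W)(1-AS)f=\chi\;,\qquad\text{that is,}\qquad(1-AS)f=\tfrac12(1+A)\chi\;.\label{feq}
\end{equation}

By (\ref{Wb}), $A$ equals unity on the range of $P$ and has norm less than one on its orthogonal complement. Thus $1-AS$ differs from an invertible operator by one of finite rank, and the Fredholm alternative applies. A null vector of $1-AS$, or of its adjoint, can lose no norm under $S$ or $A$. It must therefore be constant on each side and invariant under $S$. Because $K_0>0$, it is a multiple of $1$.

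The right-hand side of (\ref{feq}) is orthogonal to $1$, so a solution exists. It is unique up to a constant, which drops out of $(\chi,p)$. This proves (\ref{main}).

The formula has a simple reading. The operator $A$ is the albedo, which describes how each crystal returns the phonons injected into it. The factor $(1-AS)^{-1}$ sums the repeated passages between the interface and the bulk. The factor $1+S$ annihilates $\chi$ at an imaginary plane inside one crystal, so Little's paradox is absent.

\section{Estimates of the temperature jump}
\label{est}

\subsection{An elementary formula}

Let $R_0$ stand for the supremum (\ref{RK}) with $W$ replaced by $1-P$. By (\ref{Wb}), the forms $Y+W$ and $Y+1-P$ differ by factors between $1/[\rho(1+\eta)]$ and $\rho$. The inequalities (\ref{two}) follow at once, and it remains to evaluate $R_0$.

Write $Q[\xi]$ for the double integral in (\ref{Q}) with $\xi$ in place of $\chi$. In the Appendix we show that
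\begin{equation}
\sup_{p\in\cD}\bigl\{4(\xi,p)-2Y[p]-2\|p\|^2\bigr\}=Q[\xi]\qquad\text{if}\quad\int\xi^2\Lambda^{-1}d\mu<\infty\;.\label{lemma}
\end{equation}
Now $\|(1-P)p\|^2=\min_{t,\theta}\|p-t\sigma-\theta\|^2$. The constant $\theta$ can be absorbed into $p$ without changing $(\chi,p)$ or $Y[p]$. Therefore
\begin{equation}
R_0=\sup_t\bigl\{Q[\chi+t\sigma]-2t^2\|\sigma\|^2\bigr\}\;.
\end{equation}
The sum $\sigma(k)+\sigma(k')$ is $\pm1$ for a reflection and zero for a transmission. Hence the expression in braces is $Q+2t\bar\cR-t^2K_0$, whose maximum is $Q+\bar\cR^2/K_0$. This completes the proof of (\ref{two}).

In the relaxation-time model $\rho=1$, so $R_0$ is a lower bound. Suppose further that each crystal is three-dimensional and isotropic, with a single mean free path (a `gray' solid). Then $\Lambda\propto\cos\vartheta$, with $\vartheta$ the angle of incidence, and the weight is $2\cos\vartheta\,d\cos\vartheta$. In units of the mean free path, the four averages in (\ref{eta}) are $\frac23$, $2$, $\frac85(\ln2-\frac12)$ and $\frac83(1-\ln2)$. Thus, for every interface,
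\begin{equation}
R_0\le\RK\le(1+\eta)R_0\;,\qquad\eta=\frac{52-64\ln2}{45}<0.17\;.
\end{equation}

As a check, take an interface that fully randomizes the phonons, so that $S$ projects onto the constant function. Then $R_0=17/(32K_0)=0.5313/K_0$. In this special case the problem splits into two Milne problems, and their extrapolation length $0.7104$~\cite{chandra} gives $\RK=0.5328/K_0$. Simons' formula gives $0.5/K_0$. Expressions similar to $R_0$ are used as approximations for the slip of a gas along a wall~\cite{loyalka}. What (\ref{two}) adds is the treatment of two coupled media, with an error bound from both sides.

The Schwarz inequality gives $\bar\cR^2\le Q\,Q[\sigma]$. Equation (\ref{two}) therefore implies two exact criteria:
\begin{equation}
\RK=0\iff Q=0\;,\qquad\RK<\infty\iff Q<\infty\;.\label{crit}
\end{equation}
Each reflection contributes $(\phi+\phi')^2$ to $Q$, and each transmission contributes $(\phi_{\rm l}-\phi_{\rm r}')^2$. For positive $\phi$, the resistance thus vanishes if and only if nothing is reflected and every transmitted phonon keeps its value of $\lambda/\kappa$. Perfect transparency alone is not enough.

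\subsection{The optimal bounds}

Restricting (\ref{RK}) to $p=t\sigma$ gives a lower bound, and dropping $W$ gives an upper bound:
\begin{equation}
R_-\le\RK\le R_+\;,\qquad R_-=\frac1{2Y[\sigma]}\;,\qquad R_+=\sup_{p\in\cD}\bigl\{4(\chi,p)-2Y[p]\bigr\}\;.\label{pm}
\end{equation}
The bound $R_-$ involves only the interface, and $R_+$ involves only $S$ and $\chi$.

Neither bound can be improved in terms of these data. To see this, let $Q<\infty$ and replace $E$ by $\tau^2E$ in both crystals. The new collision operators satisfy all our assumptions, and they have the same $\lambda$ and $\kappa$. By (\ref{scale}), $W$ becomes $\tau W$. The resistance $\RK(\tau)$ is then a finite supremum of non-increasing affine functions of $\tau>0$, so it is continuous and non-increasing. Interchanging two suprema gives $\RK(\tau)\to R_+$ as $\tau\to0$. In the Appendix we show that $\RK(\tau)\to R_-$ as $\tau\to\infty$. Hence {\em every value strictly between $R_-$ and $R_+$ is realized with the same interface and the same bulk mean free paths}.

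For an elastic interface, $Y$ annihilates all bounded functions of frequency. Then $R_+=\infty$ unless both crystals carry heat with the same frequency spectrum. In the generic case, therefore, transmission probabilities and bulk mean free paths together set no upper limit on $\RK$.

\subsection{The two strings}

We return to the strings of Ref.~\onlinecite{MD}, now with collisions. On both sides $d\mu=\hbar\omega\,\partial_Tn_0\,d\omega/2\pi$ and $G=\pi T/6\hbar$, and $0<\cT<1$ is independent of frequency. Since $Y\sigma=(\cT/\cR)\sigma$, we have $R_-=\cR/(\cT G)$. So {\em formula (\ref{MD}) is exactly the optimal lower bound}.

This bound is attained if and only if some $t\sigma$ is a stationary point of (\ref{RK}), that is, if $\chi=tY\sigma$. The condition says that $\lambda$ is independent of frequency in each string. By (\ref{scale}), multiplying either collision operator by a constant changes neither $W$ nor $\chi$. The deviation from (\ref{MD}) therefore persists however weak the collisions are, provided that the strings are long enough to thermalize.

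For instance, take the relaxation-time model with $\phi_{\rm l}=\phi_{\rm r}$, and put $\delta=\av{\lambda^2}/\av\lambda^2-1$. Then $\bar\cR=\cR$ and $Q=\cR(1+\delta)/G$. The inequalities $R_0\le\RK\le R_+$ become
\begin{equation}
1+\cT\delta\;\le\;\RK\Big/\Bigl(\frac{6\hbar}{\pi T}\frac\cR\cT\Bigr)\;\le\;1+\delta\;.
\end{equation}
Near the limit of identical strings, the correction factor to (\ref{MD}) is thus exactly $\av{\lambda^2}/\av\lambda^2$.

\subsection{Long mean free paths}
\label{long}

The conductivity involves the first moment of $\lambda$, but $Q$ involves the second. Consider three-dimensional crystals in the relaxation-time model. Let $\Lambda\asymp\omega^{-\alpha}\cos\vartheta$ at low frequency, and let $\Lambda$ be bounded elsewhere. (The sign $\asymp$ means equality up to factors bounded away from zero and infinity.) Since $d\mu\propto\omega^2d\omega$ at low frequency, $\kappa$ is finite for $\alpha<3$.

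Let the interface be elastic, and let the reflected fraction of the flux at frequency $\omega$ stay away from zero as $\omega\to0$, as it does for acoustic mismatch. Then
\begin{equation}
\int\cR\chi^2d\mu\;\le\;Q\;\le\;2\|\chi\|^2\;,\label{Qb}
\end{equation}
and both sides behave as $\int_0\omega^{2-2\alpha}d\omega$. By (\ref{crit}), $\RK$ is finite if and only if $\alpha<3/2$. Otherwise the apparent resistance grows with the thickness. For $\ell_{\rm l}=\ell_{\rm r}=\ell\to\infty$, the Appendix gives
\begin{equation}
X\asymp\ln\ell\quad(\alpha=\tfrac32)\;,\qquad X\asymp\ell^{\,2-3/\alpha}\quad(\tfrac32<\alpha<3)\;.\label{growth}
\end{equation}
For the commonly used rate $\nu\propto\omega^2$ this is $X\asymp\sqrt\ell$. The estimate $\bar\cR/K_0$ remains finite in that case, so its relative error is unbounded.

The same square root is known from finite-size corrections to the bulk conductivity~\cite{allen}, and a nonequilibrium resistance due to long mean free paths has been inferred from experiment~\cite{wilson}. In (\ref{growth}) the effect belongs to the interface alone, since our contacts give $X=0$ for a homogeneous sample.

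\section{Analogy with diffusive electron transport}
\label{electrons}

For elastically scattered electrons at zero temperature, $h$ is the electrochemical potential of a state on the Fermi surface, and $dm=e^2(-\partial_\varepsilon n_0)\,d^dk/(2\pi)^d$. The single collision invariant is now the particle number. All the general results above then hold for the electrical resistance of an interface between two metals.

If $\Lambda$ is constant on each side in the relaxation-time model, then $\eta=0$ and (\ref{two}) becomes an equality:
\begin{equation}
\RK=\frac1{K_0}-\frac1{2G_{\rm l}}-\frac1{2G_{\rm r}}\;.
\end{equation}
This is the formula of Schep {\it et al.}~\cite{schep}, which in turn reduces to Landauer's~\cite{landauer} for a single channel.

For a specular barrier between identical isotropic conductors, the bounds (\ref{pm}) read
\begin{equation}
\frac1{G\,\av{\cT/\cR}}\;\le\;\RK\;\le\;\frac{\av{\lambda^2\,\cR/\cT}}{G\,\av\lambda^2}\;.
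\end{equation}
On the left, the Landauer resistances of the channels are connected in parallel. On the right, each channel is made to carry its bulk share of the current. In Refs.~\onlinecite{LL,lambert} these two expressions arose as the limits of strong and of weak reflection, for isotropic scattering. We now see that they bound the resistance at every barrier strength and for every scattering law obeying (\ref{hyp}), and that both bounds are optimal.

For a delta barrier one has $\cR/\cT\propto\cos^{-2}\vartheta$ and $\lambda\propto\cos\vartheta$. The ratio of the two bounds is then $9/8$, the number found for the ratio of the two limits in Ref.~\onlinecite{lambert}.

\section{Concluding remarks}
\label{remarks}

Our results are exact within the linearized Peierls--Boltzmann equation, under assumption (\ref{hyp}). We have not derived that equation from the lattice dynamics, nor verified (\ref{hyp}) for the continuum three-phonon operator of a particular crystal. Crystals without any resistive scattering, for which $\kappa=\infty$, are excluded. The law (\ref{growth}) also presupposes a laterally unbounded sample; in a real one, the side walls will eventually cut off the mean free paths.

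{\it To summarize\/}: the one-channel result (\ref{MD}) is the simplest case of formula (\ref{main}), which gives the Kapitza resistance of an arbitrary reciprocal interface between thermalizing crystals in any dimension. The elementary expression $R_0$ approximates this resistance with a proven error, and it decides when the resistance vanishes and when it fails to exist.

\appendix*
\section{Technical steps}

{\it The minimum problem.} We call $u$ admissible if it is absolutely continuous in $y$, has the prescribed end values, and makes both $Y[u(0)]$ and $\iint[\Lambda(\partial_yu)^2+u^2/\Lambda]\,d\mu\,dy$ finite. For $\psi(\ell)=0$, one has mode by mode
\begin{equation}
\psi(0)^2\le\int_0^\ell\Bigl[\Lambda(\partial_y\psi)^2+\frac{\psi^2}\Lambda\Bigr]dy\;,\qquad\psi(y)^2\le\ell\int_0^\ell(\partial_y\psi)^2dy\;.\label{trace}
\end{equation}
So the interface value depends continuously on $u$ and lies in $\cD$. Conversely, the profile $p\,\sinh[(\ell-y)/\Lambda]/\sinh(\ell/\Lambda)$ extends any $p\in\cD$ to an admissible function.

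Let $\theta$ be the minimizing constant in (\ref{comp}). Applying the Schwarz inequality to $G|\theta|\le\int|p-\theta|\,d\mu+\int|p|\,d\mu$ gives $\theta^2\le C(E[p]+M[p])$. Here and below, $C$ denotes a finite constant. Consequently
\begin{equation}
\int p^2\Lambda^{-1}d\mu\le C\,(E[p]+M[p])\;.\label{coerc}
\end{equation}
Together with (\ref{trace}), this makes $D$ a closed coercive form on the admissible variations. Hence the minimizer exists and is unique. If $T_{\rm l}\neq T_{\rm r}$, the minimum is positive, because $Y[\sigma]\ge K_0/2$.

Applied to the $z_n$, inequality (\ref{coerc}) also shows that any sequence with $\sum_n(M[p-z_n]+E[z_n]/q_n^2)<\infty$ defines an admissible $\psi$ through (\ref{sine}). This justifies the termwise optimization in (\ref{Wl}).

{\it Proof of (\ref{lemma}).} Let $\xi_n$ be $\xi$ truncated at $\pm n$. Truncation is odd, monotone and 1-Lipschitz. Therefore $\xi_n(k)+\xi_n(k')$ has the same sign as $\xi(k)+\xi(k')$, and no larger modulus. It follows that $Q[\xi_n]\le Q[\xi]$, and by Fatou's lemma $Q[\xi_n]\to Q[\xi]$.

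Since $Y+1=2(1+S)^{-1}$, completing the square gives, for $p\in\cD$,
\begin{equation}
4(\xi_n,p)-2Y[p]-2\|p\|^2\le(\xi_n,(1+S)\xi_n)=Q[\xi_n]\le Q[\xi]\;.
\end{equation}
Dominated convergence lets us replace $\xi_n$ by $\xi$ on the left, which is one half of (\ref{lemma}). For the other half, take $p=\frac12(1+S)\xi_n\in\cD$. Then $2Y[p]+2\|p\|^2=Q[\xi_n]$, while
\begin{equation}
4(\xi,p)=\iint[\xi(k)+\xi(k')]\,[\xi_n(k)+\xi_n(k')]\,s(dk,dk')\ge2Q[\xi_n]\;.
\end{equation}
The supremum is thus at least $Q[\xi_n]$ for every $n$.

{\it The limit $\tau\to\infty$.} By adding a constant to $p$, we may assume that $p=t\sigma+r$ with $Pr=0$. The triangle inequality for the form $1-S$ gives $|t|\sqrt{K_0}\le\sqrt{2Y[p]}+\sqrt2\,\|r\|$. With (\ref{Wb}), this yields
\begin{equation}
\|p\|^2\le C\,(Y[p]+W[p])\;.\label{gap}
\end{equation}
By (\ref{lemma}), $(\chi,p)^2\le\frac12Q\,(Y[p]+\|p\|^2)$. So for $Q<\infty$, the functional $(\chi,\cdot)$ extends continuously to the form domain of $Y$.

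Choose $p_\tau$ of the above form within $1/\tau$ of the supremum that defines $\RK(\tau)$. Since $\RK(\tau)\ge0$, the last two inequalities keep $Y[p_\tau]+\tau W[p_\tau]$ bounded as $\tau\to\infty$. Along a subsequence, $p_\tau$ therefore converges to some $t\sigma$, strongly in $H$ and weakly in the form domain. Lower semicontinuity of $Y$ gives $\lim\RK(\tau)\le2t-2Y[t\sigma]\le R_-$, as claimed.

{\it Proof of (\ref{growth}).} For the lower bound, let $\chi_\ell$ be the restriction of $\chi$ to $\omega>\ell^{-1/\alpha}$, and put $p=\frac12(1+S)\chi_\ell$. The interface is elastic, so $p$ is supported on the same frequencies, where $\Lambda\le C\ell$. By (\ref{sandwich}) and (\ref{Wb}), $W_\ell[p]\le(1+C)\|p\|^2$. Inserting $p/(1+C)$ and $\theta_i=0$ in (\ref{X}) gives
\begin{equation}
(1+C)\,X\;\ge\;Q[\chi_\ell]\;\ge\;\int\cR\chi_\ell^2\,d\mu\;\asymp\;\int_{\ell^{-1/\alpha}}^{\omega_0}\omega^{2-2\alpha}d\omega\;,\label{low}
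\end{equation}
with $\omega_0$ a fixed frequency. In the last step, as in (\ref{Qb}), we used that grazing modes carry little flux, so that a finite reflected fraction cannot be confined to them.

For the upper bound, put $\epsilon=\int_{\Lambda>\ell}\phi\,d\mu\le\frac12$ on each side, and split
\begin{equation}
\phi=\phi_1+\phi_2\;,\qquad\phi_2=\phi\,{\bf1}_{\Lambda>\ell}-\epsilon/G\;.
\end{equation}
Then $(\phi_2,1)=0$ on each side. The function $\chi_1$ built from $\phi_1$ lies in $H$ and is orthogonal to $1$. By (\ref{sandwich}), $2W_\ell\ge W+M/\ell$. We insert this in (\ref{X}) and maximize the two parts separately, using (\ref{gap}) for the first:
\begin{equation}
X\le C\|\chi_1\|^2+4\ell\sum_i\int_i\frac{\phi_2^2}\Lambda\,d\mu\le C'\Bigl[1+\int\min(\Lambda^2,\ell\Lambda)\,d\mu\Bigr]\;.
\end{equation}
The second inequality uses $\phi=\Lambda/\kappa$ and $\av{1/\Lambda}<\infty$. The last integral is of order $\ln\ell$ for $\alpha=\frac32$ and of order $\ell^{\,2-3/\alpha}$ for $\frac32<\alpha<3$. This matches (\ref{low}) and proves (\ref{growth}).

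\end{document}
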